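\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\title{Counting and sampling maps with arbitrary degrees and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a fully polynomial randomized approximation scheme for the number of maps on an orientable surface with prescribed genus and prescribed face degrees. The genus and the degree sequence are both part of the input and are unrestricted. We also show how to draw such a map exactly uniformly, in expected time polynomial in its number $E$ of edges. Both algorithms rest on a deterministic estimate which is computable in polynomial time and always correct within a factor $E$. To obtain it, we factor out the planar parts of the maps using the series of blossoming trees, and we write the remaining recursion in a basis where its coefficients are nonnegative. One step of this recursion then lies between two first order differential operators acting on a single product. The method also gives an approximation scheme for the Witten--Kontsevich intersection numbers.
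\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}

A basic problem in the theory of maps, going back to Tutte \cite{Tu62} for the sphere and to Walsh and Lehman \cite{WL72} in higher genus, is to count the ways of gluing given polygons into a given surface. Let $\bd=(d_0,\ldots,d_m)$, let $2E=d_0+\cdots+d_m$, and take $m+1$ oriented polygons, the $j$th one having $d_j$ labelled sides. A \emph{gluing} is a perfect matching of the $2E$ sides, and it defines a closed oriented surface. We denote by $M_g(\bd)$ the number of gluings for which this surface is connected and has genus $g$. If $n_k$ of the degrees are equal to $k$, there are $2E\,M_g(\bd)/\prod_k k^{n_k}n_k!$ rooted maps of genus $g$ with these face degrees, and a uniform gluing rooted at a uniform side gives a uniform such map. By duality one may prescribe vertex degrees instead.

Exact enumeration is efficient in a number of special cases. There are closed formulas for planar maps with even degrees \cite{Tu62} and for maps with one face \cite{HZ86}. Integrable hierarchies give fast recurrences in all genera for triangulations \cite{GJ08} and bipartite quadrangulations \cite{CC15}, and more generally for bipartite maps with bounded degrees \cite{Lo21,Bo26}. Louf's recurrence \cite{Lo21} also applies to unbounded degrees, but it runs over all sub-multisets of the faces, and there may be $e^{\Theta(\sqrt E)}$ of these. For a general sequence $\bd$, the recursion of \cite{WL72} takes time $e^{O(\sqrt E)}$. The topological recursion \cite{Ey16,BGM26} describes each fixed genus, at a cost that grows quickly with the genus.

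The situation is similar for estimates and for random generation. Sharp asymptotics are available in fixed genus, see for instance \cite{BGH26}. When the genus is proportional to the size, Budzinski and Louf found the number of triangulations up to a factor $e^{o(E)}$ \cite{BL21}, and described the local limits of bipartite maps with prescribed degrees \cite{BL22}. Bijections with trees lead to samplers in the planar case \cite{Sc97} and in the one-face case \cite{CFF13}. To our knowledge, the two following questions have remained open. Can $M_g(\bd)$ be approximated in time polynomial in $E$, for all $g$ and $\bd$? Can the corresponding maps be sampled in polynomial time?

\medskip
We answer both questions positively. We first construct a number $W_g(\bd)$, computable in deterministic polynomial time, such that
\[
M_g(\bd)\le W_g(\bd)\le \max(1,2E/3)\,M_g(\bd)
\]
(Theorem~\ref{thm:estimate}). From it we derive a fully polynomial randomized approximation scheme (FPRAS) for $M_g(\bd)$ (Theorem~\ref{thm:fpras}), and an exactly uniform sampler with polynomial expected running time (Theorem~\ref{thm:sampler}). The degrees may be odd or even, unbounded and pairwise distinct, and the genus may take any value. Running times are counted in bit operations, and the algorithms use only fair random bits.

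Our bounds are close in spirit to those known for intersection numbers of $\psi$-classes. There, one compares the Virasoro recursion with a scalar recursion, using the fact that its coefficients have an almost constant sum. This was done by Delecroix, Goujard, Zograf and Zorich \cite{DGZZ20} and by Aggarwal \cite{Ag21}, and uniformly in the number of marked points by Guo, Yang and Zagier \cite{GYZ26}. An induction on tuples with at most two zero indices, which is the counterpart of our states, appears in \cite[Lemma~C.1]{W26}. For maps the recursion is not homogeneous and involves two branch points, so we replace the scalar recursion by a pair of differential operators. Three other ingredients are classical: the affine change of variable behind the method of moments \cite{ACKM93,IZ92}, the link between counting and sampling \cite{JVV86}, and rejection sampling guided by a recursive upper bound \cite{Hu06}.

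\subsection{Plan of the paper}

In Section~\ref{sec:rec} we remove the disc and cylinder terms from Tutte's equation. This gives a recursion for multilinear forms that we call \emph{brackets} (Proposition~\ref{prop:rec}, checked in Appendix~\ref{app}), whose coefficients are nonnegative in a suitable basis. Section~\ref{sec:bounds} contains the main inequality (Proposition~\ref{prop:bounds}), which bounds a bracket on both sides in terms of the product of its arguments.

Section~\ref{sec:maps} expresses $M_g(\bd)$ as a nonnegative combination of brackets to which this inequality applies. This defines $W_g(\bd)$, and we explain how to compute it. The two randomized algorithms are given in Section~\ref{sec:algo}. Section~\ref{sec:other} treats intersection numbers and lists some remaining questions.

\section{A form of Tutte's equation with nonnegative coefficients}
\label{sec:rec}

In this section we view the numbers $M_g(\bd)$ as values of multilinear forms on polynomials, and we choose a basis adapted to their recursion.

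\subsection{Correlators and Tutte's equation}

We set $M_0(0)=1$, and $M_g(\bd)=0$ in every other case where some degree is zero. The \emph{correlators} are the symmetric multilinear forms on $\mathbb{Q}[x]$ defined by
\[
\co{x^{d_0},\ldots,x^{d_m}}_g=M_g(\bd).
\]
A correlator of genus $g$ with $n$ arguments has \emph{type} $(g,n)$ and \emph{complexity} $2g-2+n$. It is \emph{stable} if its complexity is positive. In that case it vanishes as soon as one argument is a constant.

For a polynomial $\varphi$, let $\partial\varphi=\frac{\varphi(x)-\varphi(y)}{x-y}$, seen as an element of $\mathbb{Q}[x]\otimes\mathbb{Q}[x]$. Writing $f_I=(f_j)_{j\in I}$, Tutte's equation \cite{WL72,Ey16} reads
\begin{equation}
\begin{split}
\co{x\varphi,f_I}_g={}&\sum_{j\in I}\co{\varphi f_j',f_{I\setminus j}}_g+\co{\partial\varphi,f_I}_{g-1}\\
&+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\big(\co{\,\cdot\,,f_{I_1}}_{g_1}\otimes\co{\,\cdot\,,f_{I_2}}_{g_2}\big)(\partial\varphi).
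\end{split}
\label{eq:tutte}
\end{equation}
For $\varphi=x^{d_0-1}$ and $f_j=x^{d_j}$ it comes from a bijection, obtained by gluing the first side of polygon $0$ to its partner. If the partner is one of the $d_j$ sides of polygon $j$, the two polygons merge into one of degree $d_0+d_j-2$. Otherwise polygon $0$ splits into two polygons of degrees $a$ and $b$ with $a+b=d_0-2$. These lie either on one surface of genus $g-1$, or on two surfaces whose genera add up to $g$.

\subsection{Brackets}

Write $x=z+1/z$ and $\sigma=z-1/z$, where $z=x-1/x-\cdots$ is a Laurent series in $1/x$. Primes denote derivatives in $x$, so that
\[
\sigma^2=x^2-4,\qquad \sigma'=x/\sigma,\qquad z'=z/\sigma.
\]
We denote by $(F)_+$ the polynomial part of a Laurent series $F$ in $1/x$. We use the Chebyshev polynomials
\[
T_b=z^b+z^{-b},\qquad u_b=(z^b-z^{-b})/\sigma,
\]
which satisfy $T_b'=b\,u_b$, $T_b=u_{b+1}-u_{b-1}$ and $xu_b=u_{b+1}+u_{b-1}$. The $u_b$ with $b\ge1$ form a basis of $\mathbb{Q}[x]$. In the stable cases we define the \emph{brackets} by multilinearity from
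\[
\br{u_{b_1},\ldots,u_{b_n}}_g=\co{T_{b_1},\ldots,T_{b_n}}_g .
\]
Brackets of types $(0,1)$ and $(0,2)$ are zero by convention.

A second basis of $\mathbb{Q}[x]$ consists of the \emph{basic polynomials} $x^\epsilon\sigma^{2a}$, with $\epsilon\in\{0,1\}$ and $a\ge0$. The two basic polynomials $1$ and $x$ are called \emph{small}. All the others are divisible by $\sigma^2$. Finally we put
\[
D\psi=\frac{(\sigma\psi)'}{\sigma}=\psi'+\frac{x\psi}{\sigma^2},\qquad \Delta\varphi=\partial\big((\varphi/\sigma^2)_+\big).
\]
Evaluating the factors of types $(0,1)$ and $(0,2)$ in \eqref{eq:tutte} gives the following version of the topological recursion for the Gaussian model. The computation is carried out in Appendix~\ref{app}.

\begin{prop}\label{prop:rec}
Every bracket of complexity at least $2$ satisfies
\begin{equation}
\begin{split}
\br{\varphi,\varphi_I}_g={}&\sum_{j\in I}\br{(\varphi\,D\varphi_j)_+,\varphi_{I\setminus j}}_g+\br{\Delta\varphi,\varphi_I}_{g-1}\\
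&+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}\big(\br{\,\cdot\,,\varphi_{I_1}}_{g_1}\otimes\br{\,\cdot\,,\varphi_{I_2}}_{g_2}\big)(\Delta\varphi).
\end{split}
\label{eq:rec}
\end{equation}
In complexity $1$, for basic arguments, $\br{\varphi}_1$ equals $1$ if $\varphi=x\sigma^2$ and $0$ otherwise, and $\br{\varphi_1,\varphi_2,\varphi_3}_0$ vanishes unless its three arguments are small.
\end{prop}

\subsection{Positivity}\label{sec:pos}

The monomials $x^\epsilon\sigma^k$, with $\epsilon\in\{0,1\}$ and $k\in\mathbb{Z}$, are linearly independent. Let $\cC$ be the cone of their finite nonnegative combinations, and write $F\preceq G$ when $G-F\in\cC$. Since $x^2=\sigma^2+4$, the cone is closed under multiplication.

If $\varphi$ and $\psi$ are basic, then $\psi'$ and $\varphi\,D\psi$ lie in $\cC$ and involve only even powers of $\sigma$. Taking the polynomial part deletes the monomials with $k<0$, so
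\begin{equation}
0\preceq(\varphi\,D\psi)_+\preceq\varphi\,D\psi .
\label{eq:trunc}
\end{equation}
We also have
\[
\partial(\sigma^{2a})=(x\otimes1+1\otimes x)\sum_{i+j=a-1}\sigma^{2i}\otimes\sigma^{2j},
\qquad
\partial(x\sigma^{2a})=1\otimes\sigma^{2a}+(x\otimes1)\,\partial(\sigma^{2a}).
\]
Hence $\Delta\varphi$ is a nonnegative combination of tensor products of basic polynomials, and it vanishes when $\varphi$ is small. All the coefficients of \eqref{eq:rec} in this basis are therefore nonnegative.

\section{Bounding a bracket in terms of the product of its arguments}
\label{sec:bounds}

We now make \eqref{eq:rec} linear by allowing several connected components. We then follow the effect of one step of the recursion on the product of all the arguments.

\subsection{States and moves}\label{sec:states}

A \emph{state} is a finite list of basic polynomials, each declared \emph{active} or \emph{inactive}, in which at most two entries are small and every small entry is active. For a state $\bs$ and an integer $\chi\ge1$, set
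\[
Z_\chi(\bs)=\sum\ \prod_{B}\br{B}_{g_B}.
\]
The sum runs over the partitions of the entries into blocks $B$, each containing an active entry, and over the genera $g_B$ such that the complexities $2g_B-2+|B|$ add up to $\chi$. If $\bs$ has no active entry then $Z_\chi(\bs)=0$. If it has $n$ entries and exactly one is active, then $Z_{2g-2+n}(\bs)$ is just the bracket $\br{\bs}_g$.

Suppose that $\bs$ has an active entry. Its \emph{pivot} $\varphi$ is its first small entry if there is one, and its first active entry otherwise. There are three kinds of weighted \emph{moves} from $\bs$, and the entries they create are always active.
\begin{itemize}
\item A \emph{merge} replaces $\varphi$ and another entry $\psi$ by one basic polynomial. Its weight is the coefficient of that polynomial in $(\varphi\,D\psi)_+$.
\item A \emph{split} replaces $\varphi$ by an ordered pair of basic polynomials. Its weight is the coefficient of that pair in $\Delta\varphi$.
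\item A \emph{cap}, allowed only if $\varphi=x\sigma^2$, deletes $\varphi$ and has weight $1$.
\end{itemize}
A move of nonzero weight leads to a state. Indeed, a small pivot allows only merges, and these do not increase the number of small entries. If the pivot is not small, there was no small entry, and the move creates at most two entries.

\begin{lem}\label{lem:linear}
Let $c(\bs,\bs')$ be the total weight of the moves from $\bs$ to $\bs'$. If $\bs$ has an active entry and $\chi\ge2$, then
\[
Z_\chi(\bs)=\sum_{\bs'}c(\bs,\bs')\,Z_{\chi-1}(\bs').
\]
\end{lem}

\begin{proof}
Consider the block of the pivot in a term of $Z_\chi(\bs)$. If it has type $(0,3)$ the term vanishes, because there are at most two small entries. The terms where it has type $(1,1)$ add up to the contribution of the cap.

When the block has complexity at least $2$, we apply \eqref{eq:rec} to it. This produces terms of $Z_{\chi-1}(\bs')$ for merges and splits $\bs\to\bs'$, with the stated weights. For a given move, each nonzero term of $Z_{\chi-1}(\bs')$ is produced exactly once, since the operation can be undone. After a merge, put the two merged entries in the block of the new entry. After a split, raise the genus by one if the two new entries share a block, and otherwise unite their two blocks and add the genera. The resulting block contains the pivot, which is active.
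\end{proof}

\subsection{Two differential operators}

To a state we attach the product
\[
F(\bs)=\prod_{\psi\in\bs}(\sigma\psi)\in\cC,
\]
whose degree is $\deg\bs=\sum_{\psi\in\bs}(1+\deg\psi)$. We will compare the moves with the operators
\[
\Theta_+F=(F/\sigma)',\qquad \Theta_-F=\sigma^2\,(F/\sigma^3)'.
\]

\begin{lem}\label{lem:step}
Let $\bs$ have an active entry. Put $G^+=\sum_{\bs'}c(\bs,\bs')F(\bs')$, and let $G^-$ be the same sum without the cap. Then
\[
\Theta_-F(\bs)\preceq G^-\preceq G^+\preceq\Theta_+F(\bs).
\]
\end{lem}

\begin{proof}
Write $F=F(\bs)=\sigma\varphi F_1$, where $\varphi$ is the pivot. Then
\[
\Theta_+F=\varphi F_1'+\varphi'F_1,\qquad \Theta_-F=\varphi F_1'+\sigma^2(\varphi/\sigma^2)'F_1 .
\]
The merges with an entry $\psi$ contribute $(\varphi\,D\psi)_+F_1/\psi$ to $G^-$. Since $F_1'=\sum_\psi (D\psi)F_1/\psi$, the merges would contribute $\varphi F_1'$ in total if we did not take polynomial parts.

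Suppose that $\varphi$ is not small. Then each $\varphi\,D\psi$ is already a polynomial. The restriction of $\partial f$ to $y=x$ is $f'$, so the splits contribute $\sigma^2(\varphi/\sigma^2)'F_1$. Hence
\[
G^-=\Theta_-F,\qquad \Theta_+F-G^-=2x\varphi\,\sigma^{-2}F_1\in\cC .
\]
If there is a cap then $\varphi=x\sigma^2$, and this difference is $(2\sigma^2+8)F_1\succeq F_1=G^+-G^-$.

Suppose now that $\varphi$ is small. There are only merges, and \eqref{eq:trunc} gives
\[
G^-=G^+\preceq\varphi F_1'\preceq\Theta_+F.
\]
On the other side we have $\varphi F_1'-\Theta_-F=\kappa F_1$, where $\kappa=2x\sigma^{-2}$ if $\varphi=1$ and $\kappa=1+8\sigma^{-2}$ if $\varphi=x$. Taking polynomial parts only affects the merge with a second small entry $\psi$, and there is at most one such entry. It is therefore enough to check that the part deleted from $\varphi\,D\psi$ is $\preceq\kappa\psi$. The four cases are as follows.
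\[
\begin{array}{c|cccc}
(\varphi,\psi)&(1,1)&(1,x)&(x,1)&(x,x)\\ \hline
\text{deleted part}&x\sigma^{-2}&4\sigma^{-2}&4\sigma^{-2}&4x\sigma^{-2}\\
\kappa\psi&2x\sigma^{-2}&2+8\sigma^{-2}&1+8\sigma^{-2}&x+8x\sigma^{-2}
\end{array}
\]
The inequality holds in each column.
\end{proof}

For $\chi\ge1$, let $L^\pm_\chi(F)$ be the coefficient of $x\sigma^3$ in $\Theta_\pm^{\chi-1}F$. The two operators act on monomials by
\begin{equation}
\begin{aligned}
\Theta_+\sigma^k&=(k-1)\,x\sigma^{k-3},&\quad \Theta_+(x\sigma^k)&=k\,\sigma^{k-1}+4(k-1)\,\sigma^{k-3},\\
\Theta_-\sigma^k&=(k-3)\,x\sigma^{k-3},& \Theta_-(x\sigma^k)&=(k-2)\,\sigma^{k-1}+4(k-3)\,\sigma^{k-3}.
\end{aligned}
\label{eq:theta}
\end{equation}
They lower $k$ by $1$ or $3$ and preserve the parity of $k+\epsilon$. Consequently
\begin{equation}
L^\pm_\chi(x^\epsilon\sigma^k)=0\quad\text{unless $\chi+2\le k\le3\chi$ and $k+\epsilon$ is even.}
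\label{eq:support}
\end{equation}
For $k\ge4$ the coefficients in \eqref{eq:theta} are positive. By induction on $\chi$, the linear forms $L^\pm_\chi$ are thus nonnegative on $\cC$.

\begin{lem}\label{lem:ratio}
For all $\chi\ge1$, $k\in\mathbb{Z}$ and $\epsilon\in\{0,1\}$,
\[
L^+_\chi(x^\epsilon\sigma^k)\le\frac{k-1+\epsilon}{3}\,L^-_\chi(x^\epsilon\sigma^k).
\]
\end{lem}

\begin{proof}
For $\chi=1$ only $x\sigma^3$ matters, and there is equality. For $\chi\ge2$ we may assume $k\ge4$ by \eqref{eq:support}. By \eqref{eq:theta} and induction,
\begin{align*}
L^+_\chi(\sigma^k)&\le\tfrac{(k-1)(k-3)}3\,L^-_{\chi-1}(x\sigma^{k-3})=\tfrac{k-1}3\,L^-_\chi(\sigma^k),\\
L^+_\chi(x\sigma^k)&\le\tfrac{k(k-2)}3\,L^-_{\chi-1}(\sigma^{k-1})+\tfrac{4(k-1)(k-4)}3\,L^-_{\chi-1}(\sigma^{k-3})\le\tfrac k3\,L^-_\chi(x\sigma^k),
\end{align*}
where the last step uses $(k-1)(k-4)\le k(k-3)$.
\end{proof}

\begin{prop}\label{prop:bounds}
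For every $\chi\ge1$ and every state $\bs$ with an active entry,
\[
L^-_\chi(F(\bs))\le Z_\chi(\bs)\le L^+_\chi(F(\bs))\le\frac{\deg\bs}{3}\,L^-_\chi(F(\bs)).
\]
\end{prop}

\begin{proof}
Every monomial $x^\epsilon\sigma^k$ of $F(\bs)$ has $k+\epsilon\le\deg\bs$, so the last inequality follows from Lemma~\ref{lem:ratio}. We prove the other two by induction on $\chi$.

By Proposition~\ref{prop:rec}, $Z_1(\bs)$ is $1$ if $\bs$ consists of the single entry $x\sigma^2$, and is $0$ otherwise. The same is true of $L_1^\pm(F(\bs))$. Indeed, the only other lists whose product can involve $x\sigma^3$ consist of three small entries, and these are not states.

Let $\chi\ge2$. Merges and splits lead to states with an active entry. The upper bound is trivial for states with no active entry. Lemma~\ref{lem:linear} and the induction hypothesis therefore give
\[
L^-_{\chi-1}(G^-)\le Z_\chi(\bs)\le L^+_{\chi-1}(G^+).
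\]
We conclude by Lemma~\ref{lem:step}, since $L^\pm_{\chi-1}$ is nonnegative on $\cC$ and $L^\pm_\chi=L^\pm_{\chi-1}\circ\Theta_\pm$.
\end{proof}

\subsection{A random test}\label{sec:test}

The ratio between $Z_\chi(\bs)$ and its upper bound is the success probability of a simple experiment. Start from a pair $(\bs,\chi)$ with $L^+_\chi(F(\bs))>0$.
\begin{itemize}
\item If $\bs$ has no active entry, the test fails.
\item Otherwise, if $\chi=1$, the test succeeds.
\item Otherwise, continue from $(\bs',\chi-1)$ with probability
\[
c(\bs,\bs')\,L^+_{\chi-1}(F(\bs'))\big/L^+_\chi(F(\bs)),
\]
and fail with the remaining probability.
\end{itemize}
The displayed probabilities add up to at most $1$ by Lemma~\ref{lem:step}. A state $\bs'$ with $L^+_{\chi-1}(F(\bs'))=0$ has $Z_{\chi-1}(\bs')=0$. Hence, by Lemma~\ref{lem:linear} and induction, the test succeeds with probability exactly
\begin{equation}
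Z_\chi(\bs)\big/L^+_\chi(F(\bs)).
\label{eq:test}
\end{equation}
Moves decrease $\deg\bs$, there are polynomially many moves from each state, and $L^+_\chi$ is tabulated using \eqref{eq:theta}. The probabilities needed along one run are thus computed in time polynomial in $\chi$ and $\deg\bs$.

\section{From brackets to maps through the series of blossoming trees}
\label{sec:maps}

Expanding the monomials $x^{d_j}$ directly would give brackets with many small arguments, to which Proposition~\ref{prop:bounds} does not apply. In this section a change of variable removes all small arguments but one. The price is a factor that counts trees, which we can compute exactly. Throughout, $d_0\ge0$ and $d_1,\ldots,d_m\ge1$, and we do not assume that $2E$ is even.

\subsection{A change of variable}

We work over the ring $\mathbb{A}=\mathbb{Q}[q_1,\ldots,q_m]/(q_1^2,\ldots,q_m^2)$. For $J\subseteq\{1,\ldots,m\}$ we write $q^J=\prod_{j\in J}q_j$, and $J^c$ is the complement of $J$. Let $V(x)=\sum_{j\ge1}q_jx^{d_j}$, and let $R,S\in\mathbb{A}$ be the solution of
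\begin{equation}
R=1+[z^{-1}]\,V'(z+S+R/z),\qquad S=[z^0]\,V'(z+S+R/z).
\label{eq:trees}
\end{equation}
These are the series of the blossoming trees of \cite{BDG02}, here with labelled nodes. They are obtained by iterating \eqref{eq:trees}, so their coefficients are nonnegative. Let $\rho$ be the square root of $R$ with constant term $1$, and put
\[
c_h(d)=[z^h]\big(S+\rho(z+1/z)\big)^d,\qquad
P_j=d_j\,\rho\sum_{h\ge2}c_h(d_j-1)\Big(\frac{T_{h+1}}{h+1}-\frac{T_{h-1}}{h-1}\Big).
\]

\begin{lem}\label{lem:shift}
For every $g\ge0$,
\begin{equation}
M_g(\bd)=\sum_{J\subseteq\{1,\ldots,m\}}[q^{J^c}]\,\co{(S+\rho x)^{d_0},P_J}_g .
\label{eq:shift}
\end{equation}
\end{lem}

\begin{proof}
Let $H$ be an $N\times N$ Hermitian matrix with density proportional to $e^{-N\Tr H^2/2}$. Let $f,U\in\mathbb{A}[x]$, where $U$ has nilpotent coefficients. The genus expansion given by Wick's formula \cite[Chap.~3]{LZ04} is the finite sum
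\begin{equation}
\frac{\EE\big[\Tr f(H)\,e^{N\Tr U(H)}\big]}{\EE\big[e^{N\Tr U(H)}\big]}
=\sum_{g\ge0}N^{1-2g}\sum_{n\ge0}\frac1{n!}\co{f,\underbrace{U,\ldots,U}_{n}}_g .
\label{eq:wick}
\end{equation}
For any polynomial function $\Psi$ of the entries, real $S$ and $\rho>0$, we have
\[
\EE[\Psi(H)]=\rho^{N^2}\,\EE\Big[\Psi(S+\rho H)\,e^{-\frac N2\Tr((S+\rho H)^2-H^2)}\Big].
\]
Taking the Taylor expansion at $(S,\rho)=(0,1)$ shows that this also holds for our elements $S,\rho\in\mathbb{A}$.

Put $P=\sum_jq_jP_j$. By \eqref{eq:trees}, the coefficients of $z^0$ and $z^{\pm1}$ in $V'(S+\rho(z+1/z))$ are $S$ and $(R-1)/\rho$. The derivative of $\frac{T_{h+1}}{h+1}-\frac{T_{h-1}}{h-1}$ is $T_h$. Therefore
\[
\rho\,V'(S+\rho x)=\rho S+(R-1)x+P'(x),
\]
which says that $\frac12(S+\rho x)^2-V(S+\rho x)$ and $\frac12x^2-P(x)$ differ by a constant. This constant and the factor $\rho^{N^2}$ cancel in the ratio \eqref{eq:wick}. So the ratio takes the same value for $(f,U)=(x^{d_0},V)$ and for $(f,U)=((S+\rho x)^{d_0},P)$. Extracting the coefficient of $N^{1-2g}q_1\cdots q_m$ gives \eqref{eq:shift}.
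\end{proof}

\subsection{The estimate $W_g(\bd)$}

From $Du_h=hT_h/\sigma^2$ we get $\sigma^2u_h'=(h-1)u_{h+1}-(h+1)u_{h-1}$. Each stable correlator in \eqref{eq:shift} is therefore equal to the bracket $\br{\Phi_0,\Phi_J}_g$, where
\[
\Phi_0=\sum_{b\ge1}c_b(d_0)\,u_b,\qquad
\Phi_j=d_j\,\rho\sum_{h\ge2}c_h(d_j-1)\,\frac{\sigma^2u_h'}{h^2-1}\quad(j\ge1).
\]
The roots of $u_h$ are the numbers $2\cos(i\pi/h)$ with $0<i<h$. So $u_h$ is a product of factors $\sigma^2+4\sin^2(i\pi/h)$ and of at most one factor $x$, and both $u_h$ and $u_h'$ lie in $\cC$. For $j\ge0$, expand $\Phi_j=\sum_\varphi\Phi_j^\varphi\,\varphi$ over the basic polynomials. The following properties can be read off the definitions.
\begin{itemize}
\item Each $\Phi_j^\varphi$ is a polynomial in $\rho$ and $S$ with nonnegative rational coefficients, in which the exponents of $\rho$ have the parity of $1+\deg\varphi$.
\item Only polynomials $\varphi$ with $1+\deg\varphi\le d_j$ occur, and for $j\ge1$ none of them is small.
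\end{itemize}
Expanding $\br{\Phi_0,\Phi_J}_g$ thus produces states $\bs=(\varphi_j)_{j\in\{0\}\cup J}$ with $\deg\bs\le2E$, in which we declare $\varphi_0$ to be the only active entry. Those with odd $\deg\bs$ have a zero bracket, by \eqref{eq:support} and Proposition~\ref{prop:bounds}. We call the others \emph{initial states}, the set $J$ being part of the data, and we put
\[
w(\bs)=[q^{J^c}]\prod_{j\in\{0\}\cup J}\Phi_j^{\varphi_j},\qquad \chi(\bs)=2g-1+|J|.
\]
Since $\deg\bs$ is even, the product is a polynomial in $R=\rho^2$ and $S$ with nonnegative coefficients. Hence $w(\bs)\ge0$.

For $g\ge1$ all the correlators in \eqref{eq:shift} are stable. This gives the first formula below, and we take the second one as a definition:
\begin{equation}
M_g(\bd)=\sum_{\bs\text{ initial}}w(\bs)\,Z_{\chi(\bs)}(\bs),\qquad
W_g(\bd)=\sum_{\bs\text{ initial}}w(\bs)\,L^+_{\chi(\bs)}(F(\bs)).
\label{eq:MW}
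\end{equation}
Proposition~\ref{prop:bounds}, applied term by term, yields $M_g(\bd)\le W_g(\bd)\le\frac{2E}3M_g(\bd)$.

For $g=0$ we set $W_0(\bd)=M_0(\bd)$. In this case only the sets with $|J|\le1$ contribute to \eqref{eq:shift}. Indeed, if $|J|\ge2$ then every monomial of $F(\bs)$ has $k\ge3|J|+1>3\chi(\bs)$, and the bracket vanishes by \eqref{eq:support} and Proposition~\ref{prop:bounds}.

\medskip
\noindent{\bf Example.} Take $g=1$ and $\bd=(4,4)$. Then $S=0$, $R=1+12q_1$, $\Phi_0=R^2(x\sigma^2+6x)$ and $\Phi_1=R^2x\sigma^2$. Equation \eqref{eq:rec} gives $\br{x\sigma^2,x\sigma^2}_1=12$ and $\br{x,x\sigma^2}_1=4$, and the corresponding upper bounds are $20$ and $5$. The set $J=\emptyset$ contributes $[q_1]R^2=24$. Hence $M_1(4,4)=24+12+6\cdot4=60$, the known value, while $W_1(4,4)=74$.

\subsection{Computing the estimate}

The sum defining $W_g(\bd)$ has exponentially many terms. We rewrite it as a linear form applied to a product, with one factor for each of the polygons $1,\ldots,m$.

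Regard $r=R-1$ and $S$ as indeterminates, so that $\rho=(1+r)^{1/2}$. The system \eqref{eq:trees} takes the form $r=A$, $S=B$, where $A=\sum_jq_jA_j$ and $B=\sum_jq_jB_j$ for polynomials $A_j,B_j$ in $(r,S)$ that depend only on $d_j$. By the Lagrange--Good formula \cite{Ge87}, the value of a series $Y\in\mathbb{Q}[[r,S]]$ at the solution is
\begin{equation}
\sum_{\alpha,\beta\ge0}[r^\alpha S^\beta]\ Y\,A^\alpha B^\beta\big((1-\partial_rA)(1-\partial_SB)-\partial_SA\,\partial_rB\big).
\label{eq:good}
\end{equation}
Apart from $Y$, this involves only six linear forms in the $q_j$. Accordingly, put
\[
\gamma_j=t_1A_j+t_2B_j+t_3\,\partial_rA_j+t_4\,\partial_SB_j+t_5\,\partial_SA_j+t_6\,\partial_rB_j .
\]
In the product of the six forms with exponents $n_1,\ldots,n_6$, the coefficient of $q^K$ is
\[
n_1!\cdots n_6!\;[t_1^{n_1}\cdots t_6^{n_6}]\prod_{j\in K}\gamma_j .
\]
Let $\lambda$ be the linear form that sends $(rt_1)^\alpha(St_2)^\beta\mu$ to $\alpha!\beta!$ for $\mu\in\{1,t_3t_4\}$ and to $-\alpha!\beta!$ for $\mu\in\{t_3,t_4,t_5t_6\}$, and that vanishes on all other monomials. Then the coefficient of $q^K$ in \eqref{eq:good} is $\lambda\big(Y\prod_{j\in K}\gamma_j\big)$.

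We record $|J|$ with one more variable $v$. For $g\ge1$, summing over $J$ in \eqref{eq:MW} gives
\begin{equation}
W_g(\bd)=\Lambda_{g,d_0}\Big(\prod_{j=1}^m\Gamma_{g,j}\Big),
\label{eq:product}
\end{equation}
where
\[
\Gamma_{g,j}=\gamma_j+v\,\sigma\Phi_j,\qquad
\Lambda_{g,d_0}(v^nY)=\lambda\big(L^+_{2g-1+n}(\sigma\Phi_0Y)\big)
\]
for $Y$ independent of $v$. The same formula holds for $g=0$ with $\Gamma_{0,j}=\gamma_j+vP_j$. The form $\Lambda_{0,d_0}$ sends $Y_0+vY_1+v^2Y_2+\cdots$ to
\[
\lambda\big(Y_0\,\co{(S+\rho x)^{d_0}}_0+\co{(S+\rho x)^{d_0},Y_1}_0\big),
\]
and these two correlators are explicit by \eqref{eq:unstable}.

In both cases $\Gamma_{g,j}$ depends only on $g$ and $d_j$, and $\Lambda_{g,d_0}$ does not depend on $d_1,\ldots,d_m$. Terms of degree more than $m$ in $(r,S)$ do not contribute and may be dropped. So \eqref{eq:product} only requires multiplying at most $2E$ polynomials in a fixed number of variables. All the degrees that occur are $O(E)$, and the rational coefficients have polynomial bit length. Since $M_g(\bd)=0$ for $g>E/2$, we may assume that $g\le E/2$. We have proved our first result.

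\begin{theo}\label{thm:estimate}
For every genus $g$ and every degree sequence $\bd$, the rational number $W_g(\bd)$ can be computed in deterministic time polynomial in $E$, and
\[
M_g(\bd)\le W_g(\bd)\le\max(1,2E/3)\,M_g(\bd).
\]
\end{theo}

\section{The counting and sampling algorithms}
\label{sec:algo}

Both algorithms use a test that succeeds with probability exactly $M_g(\bd)/W_g(\bd)$. Every random choice below is made from an explicit list of rational probabilities. Such a choice is simulated exactly with fair bits by rejection, each attempt succeeding with probability at least $1/2$.

\subsection{Approximate counting}\label{sec:count}

Assume that $W_g(\bd)>0$. If $g=0$ the test always succeeds. If $g\ge1$, we first draw an initial state $\bs$ with probability
\[
w(\bs)\,L^+_{\chi(\bs)}(F(\bs))\big/W_g(\bd).
\]
To do so we choose $\varphi_0$, and then for $j=1,\ldots,m$ in turn we either decide that $j\notin J$ or choose $\varphi_j$. The total weight of the initial states compatible with the choices already made is again given by \eqref{eq:product}. It suffices to replace $\Phi_0$ by $\Phi_0^{\varphi_0}\varphi_0$, and each factor already treated by $\gamma_j$ or by $v\sigma\Phi_j^{\varphi_j}\varphi_j$. So all the conditional probabilities are computable in polynomial time.

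We then run the test of Section~\ref{sec:test} on $(\bs,\chi(\bs))$. By \eqref{eq:test} and \eqref{eq:MW}, the overall probability of success is
\[
p=M_g(\bd)/W_g(\bd)\ge1/E .
\]

Given $\varepsilon,\delta\in(0,1)$, repeat the whole test $n=\lceil3E\varepsilon^{-2}\log(4/\delta)\rceil$ times, and return $W_g(\bd)$ multiplied by the frequency of success. By Chernoff's bound, the relative error exceeds $\varepsilon$ with probability at most $2e^{-np\varepsilon^2/3}\le\delta/2$. There are $O(nE)$ random choices in all. Giving up if one of them needs more than a suitable $O(\log(nE/\delta))$ attempts adds at most $\delta/2$ to the probability of error. If $W_g(\bd)=0$ we return $0$. This gives the approximation scheme.

\begin{theo}\label{thm:fpras}
There is a randomized algorithm which, given any $g$, any $\bd$ and $\varepsilon,\delta\in(0,1)$, runs in time polynomial in $E$, $1/\varepsilon$ and $\log(1/\delta)$, and returns a number $\widehat M$ such that
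\[
\mathbb{P}\big(|\widehat M-M_g(\bd)|\le\varepsilon\,M_g(\bd)\big)\ge1-\delta .
\]
\end{theo}

\noindent{\bf Remark.} The joint cumulant of $\Tr H^{d_0},\ldots,\Tr H^{d_m}$, for the Gaussian matrix $H$ of Lemma~\ref{lem:shift}, equals $\sum_gN^{1-m-2g}M_g(\bd)$. The terms are nonnegative, so these cumulants also admit an FPRAS, with $N$ given in binary.

\subsection{Exact sampling}

Assume that $M_g(\bd)>0$ and $E\ge1$. The bijection behind \eqref{eq:tutte} divides the gluings into \emph{branches}. A branch specifies the partner of the first side of polygon $0$ and whether the surface is disconnected by the operation. If it is, the branch also specifies how the genus and the other polygons are shared. Each branch $\beta$ is in bijection with the gluings of one smaller instance, or with the pairs of gluings of two smaller instances.

Let $M(\beta)$ be the size of the branch, and let $W(\beta)$ be the product of the estimates of its one or two instances. We discard the non-disconnecting splits that create a polygon of degree $0$, since they are empty. Theorem~\ref{thm:estimate} gives $W(\beta)\le E^2M(\beta)$.

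We can draw $\beta$ with probability proportional to $W(\beta)$ in expected polynomial time. There are only $O(E)$ non-disconnecting branches. We group the others according to the degrees $a,b$ and the genera $g_1,g_2$. By \eqref{eq:product}, the total weight of a group is
\[
\sum_{I_1\sqcup I_2=\{1,\ldots,m\}}\!\!W_{g_1}(a,\bd_{I_1})\,W_{g_2}(b,\bd_{I_2})
=(\Lambda_{g_1,a}\otimes\Lambda_{g_2,b})\Big(\prod_{j=1}^m\big(\Gamma_{g_1,j}\otimes1+1\otimes\Gamma_{g_2,j}\big)\Big),
\]
which still involves a fixed number of variables. Once a group is chosen, we assign the polygons to $I_1$ or $I_2$ one at a time. The conditional weights are obtained by keeping only the appropriate summand in the factors already treated.

Having drawn $\beta$, we run the test of Section~\ref{sec:count} independently on each of its instances. We accept $\beta$ if all these tests succeed, and start again otherwise. In one round, $\beta$ is drawn and accepted with probability
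\[
\frac{W(\beta)}{\sum_{\beta'}W(\beta')}\cdot\frac{M(\beta)}{W(\beta)}=\frac{M(\beta)}{\sum_{\beta'}W(\beta')}.
\]
So the accepted branch has law $M(\beta)/M_g(\bd)$, and the expected number of rounds is at most $E^2$. We finally sample its instances recursively and independently, and invert the bijection. By induction the resulting gluing is uniform. Each accepted branch matches one pair of sides, so exactly $E$ branches are accepted in all. This establishes the following.

\begin{theo}\label{thm:sampler}
There is a randomized algorithm which, given any $g$ and $\bd$ with $M_g(\bd)>0$, returns an exactly uniform rooted map of genus $g$ with face degrees $\bd$, in expected time polynomial in $E$.
\end{theo}

\section{Other results}
\label{sec:other}

We show that the same scheme applies to the moduli space of curves, and then mention what is left open.

\subsection{Intersection numbers of $\psi$-classes}

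Let $\co{\tau_{a_1}\cdots\tau_{a_n}}_g=\int_{\overline{\mathcal M}_{g,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}$. This number vanishes unless $\sum_i(2a_i+1)=3\chi$, where $\chi=2g-2+n$. In genus $0$ it is a multinomial coefficient. Put
\[
U_g(a_1,\ldots,a_n)=4^{g-1}\prod_i(2a_i+1)!!\ \co{\tau_{a_1}\cdots\tau_{a_n}}_g .
\]
The Witten--Kontsevich theorem \cite{Ko92}, in the form of \cite{DVV91}, states that for $\chi\ge2$
\begin{align*}
U_g(a,a_I)={}&\sum_{j\in I}(2a_j+1)\,U_g(a+a_j-1,a_{I\setminus j})\\
&+2\sum_{b+c=a-2}\Big(U_{g-1}(b,c,a_I)+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}U_{g_1}(b,a_{I_1})\,U_{g_2}(c,a_{I_2})\Big),
\end{align*}
where unstable terms and terms with a negative index are zero. For $\chi=1$ the only nonzero values are $U_1(1)=1/8$ and $U_0(0,0,0)$.

Define states and moves as in Section~\ref{sec:states}. The entries are now integers with $\sum(2a_i+1)=3\chi$, the only small entry is $0$, and the cap deletes an entry $1$ with weight $1/8$. Lemma~\ref{lem:linear} holds with the same proof. Merges and splits have total weight $3\chi-3$ if the pivot is not small, and $3\chi-1$ or $3\chi-2$ if it is. For a state with an active entry, induction gives
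\[
\frac18\prod_{i=2}^{\chi}(3i-3)\le Z_\chi(\bs)\le\frac18\prod_{i=2}^{\chi}(3i-1).
\]
The ratio of the two bounds is at most $\prod_{i=2}^\chi\frac i{i-1}=\chi$. Sharper bounds are known \cite{GYZ26,W26}. What we need here is that the total weight of all moves is at most $3\chi-1$, so that the test of Section~\ref{sec:test} applies with the upper bound in place of $L^+_\chi$.

The role of Lemma~\ref{lem:shift} is played by the formula of Itzykson and Zuber \cite{IZ92}, see also \cite{EYY95}. Let $u\in\mathbb{Q}[q_1,\ldots,q_n]/(q_1^2,\ldots,q_n^2)$ solve $u=\sum_jq_ju^{a_j}/a_j!$. For $g\ge1$, that formula and the dilaton equation give
\[
\co{\tau_{a_1}\cdots\tau_{a_n}}_g=\sum_{J\ne\emptyset}\ \sum_{\substack{(b_j)_{j\in J}\\1\le b_j\le a_j}}
\Big\langle\prod_{j\in J}\tau_{b_j}\Big\rangle_g\ [q^{J^c}]\prod_{j\in J}\frac{u^{a_j-b_j}}{(a_j-b_j)!}.
\]
The weights are nonnegative, and no index $b_j$ is small. We declare the first index active and replace $U_g(b_J)$ by its upper bound, which depends only on $g$ and $|J|$. The resulting sum has the product form \eqref{eq:product}: we apply \eqref{eq:good} with $B=0$, and use two variables to record $|J|$ and $\sum_{j\in J}b_j$. The argument of Section~\ref{sec:count} then applies, with a success probability of at least $1/(2g-2+n)$.

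\begin{theo}
The numbers $\co{\tau_{a_1}\cdots\tau_{a_n}}_g$ admit an FPRAS, with running time polynomial in $g+n$, $1/\varepsilon$ and $\log(1/\delta)$.
\end{theo}

\subsection{Remaining questions}

We have not tried to optimize the exponents in the running times. They are large, because \eqref{eq:product} is evaluated by expanding multivariate polynomials. Our proofs do not cover non-orientable surfaces, nor bipartite maps with prescribed degrees in both colours. It is also natural to ask whether Theorem~\ref{thm:fpras} has a deterministic counterpart.

\appendix

\section{A proof of Proposition~\ref{prop:rec} by direct computation}
\label{app}

Let $\omega=t+1/t$. As power series in $t$ we have $\sum_{b\ge1}u_bt^b=1/(\omega-x)$, and applying $\partial$ gives
\[
\partial u_b=\sum_{i+l=b}u_i\otimes u_l\qquad(i,l\ge1).
\]
By linearity it is enough to use \eqref{eq:tutte} with $\varphi=u_b$ and with each $f_j$ of the form $T_c$, where $b,c\ge1$.

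\medskip
\noindent\emph{Discs and cylinders.} We first check that
\begin{equation}
\co{u_b}_0=\delta_{b,1},\qquad \co{T_b,T_c}_0=c\,\delta_{b,c}.
\label{eq:unstable}
\end{equation}
The first formula follows by induction from $\co{u_{b+1}+u_{b-1}}_0=\sum_{i+l=b}\co{u_i}_0\co{u_l}_0$. For any other type, the terms of \eqref{eq:tutte} with a factor of type $(0,1)$ thus add up to $2\co{u_{b-1},f_I}_g$. Since $xu_b-2u_{b-1}=T_b$, moving them to the left turns the left side into $\co{T_b,f_I}_g$. In type $(0,2)$ this gives $\co{T_b,T_c}_0=c\co{u_bu_c}_0$, and we conclude from
\[
u_bu_c=u_{b+c-1}+u_{b+c-3}+\cdots+u_{|b-c|+1}.
\]
It follows that $\co{f,T_c}_0=c\,[z^c]f$. In particular $\co{u_i,T_c}_0$ equals $c$ if $i-c$ is odd and positive, and is $0$ otherwise.

\medskip
\noindent\emph{Complexity at least $2$.} Put $\Xi f=(f/\sigma)_+$. Then $\Xi1=0$ and $\Xi T_b=u_b$, so in the stable cases
\[
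\co{f_1,\ldots,f_n}_g=\br{\Xi f_1,\ldots,\Xi f_n}_g .
\]
In complexity at least $2$, no product in \eqref{eq:tutte} has two unstable factors. Fix $j$ with $f_j=T_c$. We collect the $j$th term of the first sum and the two products in which $f_j$ lies in a factor of type $(0,2)$. Their total is $\co{c\,u_bu_c+2c\,\Sigma,f_{I\setminus j}}_g$, where $\Sigma=u_{b-c-1}+u_{b-c-3}+\cdots$ is a sum over positive indices.

The identity $\sigma^2u_l=T_{l+1}-T_{l-1}$ makes $\sigma^2\Sigma$ telescope, and gives $\Xi\Sigma=(z^{b-c}/\sigma^3)_+$. Both sides vanish if $b-c\le1$. Moreover $\Xi(u_bu_c)=\big((z^{b+c}-z^{b-c}-z^{c-b})/\sigma^3\big)_+$. Hence
\[
\Xi(c\,u_bu_c+2c\,\Sigma)=c\Big(\frac{z^{b+c}+z^{b-c}-z^{c-b}}{\sigma^3}\Big)_+=\Big(u_b\,\frac{c\,T_c}{\sigma^2}\Big)_+=(u_b\,Du_c)_+,
\]
which is the first term of \eqref{eq:rec}.

The remaining terms involve only stable correlators, so it suffices to show that $(\Xi\otimes\Xi)\partial u_b=\Delta u_b$. We have $\Xi u_i=u_{i-1}+u_{i-3}+\cdots$. Hence $\Xi$ multiplies the series $1/(\omega-x)$ by $t/(1-t^2)$, whose square is $1/(\omega^2-4)$. This gives
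\[
\sum_{b\ge1}t^b\,(\Xi\otimes\Xi)\partial u_b=\frac1{(\omega^2-4)(\omega-x)(\omega-y)}.
\]
On the other hand,
\[
\frac1{(\omega-x)\sigma^2}=\frac1{(\omega^2-4)(\omega-x)}+\frac{\omega+x}{(\omega^2-4)\sigma^2},
\]
and the last term has no polynomial part in $x$. Applying $\partial$ to the first term on the right gives the same series as above. This proves \eqref{eq:rec}.

\medskip
\noindent\emph{Type $(1,1)$.} Here $\br{u_b}_1=\co{T_b}_1=\sum_{i+l=b}\co{u_i,u_l}_0$, so
\[
\sum_{b\ge1}t^b\,\br{u_b}_1=\sum_{c\ge1}c\Big(\frac{t^{c+1}}{1-t^2}\Big)^2=\frac1{(\omega^2-4)^2}.
\]
This is the coefficient of $x\sigma^2$ in $\frac1{\omega-x}=\sum_{a\ge0}\frac{(\omega+x)\sigma^{2a}}{(\omega^2-4)^{a+1}}$. Thus $\br{\varphi}_1$ is the coefficient of $x\sigma^2$ in $\varphi$.

\medskip
\noindent\emph{Type $(0,3)$.} Let $\eta(k)=k/2$ if $k$ is even and positive, and $\eta(k)=0$ otherwise, so that $\sigma^{-2}=\sum_k\eta(k)z^{-k}$. Then
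\[
[z^c]\,u_au_b=\eta(a+b-c)-\eta(a-b-c)-\eta(b-a-c).
\]
Tutte's equation gives
\begin{align*}
\co{T_a,T_b,T_c}_0&=bc\,\big([z^c]u_au_b+[z^b]u_au_c+2\eta(a-b-c)\big)\\
&=bc\,\big(\eta(a+b-c)-\eta(c-a-b)+\eta(a+c-b)-\eta(b-a-c)\big).
\end{align*}
This equals $abc$ if $a+b+c$ is even, and $0$ otherwise. Since $u_a(\pm2)=(\pm1)^{a-1}a$, we obtain by linearity
\[
\br{\varphi_1,\varphi_2,\varphi_3}_0=\tfrac12\big((\varphi_1\varphi_2\varphi_3)(2)-(\varphi_1\varphi_2\varphi_3)(-2)\big).
\]
This vanishes as soon as one argument is divisible by $\sigma^2=x^2-4$. \qed

\end{document}
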